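\documentclass[12pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{indentfirst}
\newcommand{\sect}[1]{\subsubsection*{\centering\normalfont\normalsize\S.~#1.}}

\begin{document}

\begin{center}
{\Large A short proof of \textsc{Frobenius}'s theorem on the equation $x^n=1$.}\\
---------
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
In a cyclic group of order $h$ the equation $x^n=1$ has exactly $\gcd(n,h)$ solutions. \textsc{Frobenius} discovered that in every group of that order the number of solutions is a multiple of this one, and he built on it his extension of \textsc{Sylow}'s theorem. (\emph{Verallgemeinerung des Sylow'schen Satzes}, Berliner Sitzungsberichte 1895, pp.~981--993; translated by \textsc{Andreev}, arXiv:1608.08813.) His proof is a double induction that passes through centralizers and their quotients. \textsc{Isaacs} and \textsc{Robinson} gave a much shorter proof of the same kind. (\emph{On a theorem of Frobenius: solutions of $x^n=1$ in finite groups}, Amer.\ Math.\ Monthly, Vol.~99, 1992.) \textsc{Brauer} used instead \textsc{Sylow}'s theorem and a lemma on the powers of the elements of a coset. (\emph{On a theorem of Frobenius}, ibid., Vol.~76, 1969.)

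Closest to the present note are the proofs that let the group act on its subsets of size $n$, where $n$ divides $h$, as \textsc{Wielandt} did for \textsc{Sylow}'s theorem. (\textsc{Wielandt}, \emph{Ein Beweis f\"ur die Existenz der Sylowgruppen}, Arch.\ Math., Vol.~10, 1959; \textsc{Wagner}, Bayreuther Math.\ Schriften, Vol.~6, 1980; \textsc{Dress}, \textsc{Siebeneicher} and \textsc{Yoshida}, \emph{An application of Burnside rings in elementary finite group theory}, Adv.\ Math., Vol.~91, 1992; \textsc{van der Lee}, arXiv:1907.00513.) Counting fixed points then counts the solutions with binomial coefficients as weights, and a second argument is needed to remove the weights. There is also a note of \textsc{Speyer}, which I have not been able to consult and to which my comparisons therefore do not extend. (\emph{A counting proof of a theorem of Frobenius}, Amer.\ Math.\ Monthly, Vol.~124, 2017.)

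Here subsets are replaced by multisets. Their size is not bounded by $h$, and it can be chosen so that all the weights are congruent to $1$ modulo a given prime power. Nothing then has to be removed. In this way one obtains, without induction and without the theorems of \textsc{Cauchy} and \textsc{Sylow}, the full statement:

\emph{For every positive integer $n$, the number of solutions of $x^n=1$ in a group of order $h$ is a multiple of $\gcd(n,h)$.}

\sect{1}

Throughout, $G$ is a group of order $h$ and $p$ is a prime. I recall three familiar facts with their proofs. The first is part of the orbit-counting lemma of \textsc{Cauchy} and \textsc{Frobenius}.

I. \emph{If $G$ acts on a finite set and $x$ fixes $F(x)$ points, then $h$ divides $\sum_{x\in G}F(x)$.}

Each point in an orbit of length $l$ is fixed by $h/l$ elements, so each orbit contributes $h$ to the sum.

A \emph{multiset of size $N$} is a function $\mu\colon G\to\{0,1,2,\dots\}$ whose values add up to $N$. The group permutes these multisets by left translation: $(x\mu)(y)=\mu(x^{-1}y)$.

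II. \emph{Let $G$ be partitioned into blocks of $d$ elements each. A multiset of size $N$ that is constant on each block exists only if $d$ divides $N$, and then the number of such multisets is}
\begin{equation}\tag{1.}
\binom{N/d+h/d-1}{h/d-1}=\prod_{0<i<h/d}\Bigl(1+\frac{N}{id}\Bigr).
\end{equation}

Indeed, the values on the blocks are any $h/d$ non-negative integers with sum $N/d$. To choose them is to arrange $N/d$ dots and $h/d-1$ separating bars in a row. An empty product is to be read as $1$.

III. \emph{Let $q$ be a power of $p$. If an integer $M$ is a product of factors $1+u_i/v_i$, where the integers $u_i$ are divisible by $q$ and the integers $v_i$ are prime to $p$, then $M\equiv1\pmod q$.}

For $M\prod v_i=\prod(v_i+u_i)\equiv\prod v_i\pmod q$, and $\prod v_i$ may be cancelled.

\sect{2}

I. \emph{The number $f(n)$ of solutions of $x^n=1$ in $G$ is a multiple of $\gcd(n,h)$.}

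It suffices to show that $f(n)$ is divisible by every prime power $q=p^a$ that divides both $n$ and $h$. Put
\[
N=np^h,
\]
and let $G$ act on the multisets of size $N$. An element $x$ of order $d$ fixes exactly those that are constant on each coset $\langle x\rangle y$. By II, \S.~1, it fixes none if $x^N\ne1$, while for $x^N=1$ the number $F(x)$ is the product (1.). In that product $id<h$, so $id=p^bv$ with $b<h$ and $v$ prime to $p$. The fraction $N/(id)=np^{h-b}/v$ thus has a numerator divisible by $q$, and III, \S.~1 gives $F(x)\equiv1\pmod q$. Hence, by I, \S.~1,
\[
f(N)\equiv\sum_{x\in G}F(x)\equiv0\pmod q .
\]

The difference $f(N)-f(n)$ counts the elements whose order $d$ divides $np^h$ but not $n$. Such a $d$ contains $p$ to a higher power than $n$ does. So $pq$ divides $d$, and $q$ divides \textsc{Euler}'s function $\varphi(d)$. Sorted according to the cyclic subgroup they generate, these elements fall into classes of the sizes $\varphi(d)$. Therefore
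\[
f(n)\equiv f(N)\equiv0\pmod q ,
\]
and the theorem is proved.

\medskip
The sorting by cyclic subgroups is \textsc{Frobenius}'s own (loc.~cit., \S.~2), and \textsc{Isaacs} and \textsc{Robinson} use it too. It is the easy part of their proofs. In the other part they split elements into commuting factors of coprime orders, sum over conjugacy classes, and apply induction to centralizers. All of that is replaced here by the first paragraph of the proof. The proofs by subsets use the same orbit-counting lemma, but must then compare $G$ with a cyclic group and invert a system of congruences, one for each divisor of $n$. Here a single congruence for each prime is enough.

Formula (1.) is also known: it gives the coefficients in \textsc{Molien}'s series for the regular representation (see \textsc{Panyushev}, arXiv:1007.1791). Characters with values congruent to $1$ modulo a prime power occur in the usual proof of \textsc{Brauer}'s induction theorem (\textsc{Serre}, \emph{Linear representations of finite groups}, Ch.~10). What I have not met elsewhere is the use of (1.) with $N=np^h$. The reason for this choice is that $N$ is $p$-adically close to $0$, and that there is just one multiset of size $0$.

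\sect{3}

The extension of \textsc{Sylow}'s theorem, in the stronger of the two forms that \textsc{Frobenius} gave it (loc.~cit., \S.~4, II), can be read from the same count. The argument is \textsc{Wielandt}'s, carried over to multisets, and I add it for completeness.

I. \emph{Let $q=p^a$ divide $h$, and let $P$ be a subgroup of $G$ whose order $d$ divides $q$. Then the number $s$ of subgroups of order $q$ containing $P$ satisfies $s\equiv1\pmod p$.}

Write $h=mq$, and let $\Omega$ consist of the multisets of size $q$ that are constant on each coset $yP$. Left translation permutes these cosets, so $G$ acts on $\Omega$. By II, \S.~1,
\[
|\Omega|=\binom{q/d+h/d-1}{q/d}=mB,
\qquad
B=\binom{q/d+h/d-1}{q/d-1}=\prod_{0<i<q/d}\Bigl(1+\frac{h}{id}\Bigr).
\]
As $id<q$ and $q$ divides $h$, each fraction $h/(id)$ in lowest terms has a numerator divisible by $p$. Thus $B\equiv1\pmod p$ by III, \S.~1.

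A subgroup of order $q$, taken with multiplicities $1$, belongs to $\Omega$ exactly when it contains $P$. Its orbit consists of its $m$ left cosets, only one of which is a subgroup. This gives $s$ orbits of length $m$. Now let $\mu$ be any member of $\Omega$ and $Q$ its stabilizer. Since $\mu$ is constant on each coset $Qy$, the order of $Q$ divides $q$. If $|Q|=q$, then $\mu$ is a single coset $Qy$; its orbit contains the subgroup $y^{-1}Qy$ and is one of the $s$ already found. Otherwise the length $mq/|Q|$ of the orbit is divisible by $mp$. Hence $mB\equiv ms\pmod{mp}$, and so $s\equiv B\equiv1\pmod p$.

Taking $P=\{1\}$, and noting that each element of order $p$ is one of the $p-1$ generators of exactly one subgroup, we have in particular:

II. \emph{If $p^a$ divides $h$, the number of subgroups of order $p^a$ in $G$ is congruent to $1$ modulo $p$. If $p$ divides $h$, then $G$ has $(p-1)(kp+1)$ elements of order $p$ for some integer $k\ge0$.}

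\end{document}
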